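# Global families of solitons in $\mathcal{PT}$-symmetric lattices with the quadratic nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the $\chi^{(2)}$ system with a sinusoidal $\mathcal{PT}$-symmetric lattice has a connected family of solitons covering the whole semi-infinite gap. This holds in one and two transverse dimensions, for any mismatch and lattice depth, and for any gain-loss strength up to and including the $\mathcal{PT}$-breaking threshold. Gain and loss may act on both harmonics. The solitons also persist for some distance beyond the threshold. Amplitude estimates, uniform over the gap, establish the three types of edge behavior previously observed numerically. The proof uses positivity of the Fourier transform and topological degree. It covers all smooth lattices with nonnegative Fourier coefficients, as well as the focusing Kerr nonlinearity.

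## I. Introduction

Optical media with balanced gain and loss realize the parity-time ($\mathcal{PT}$) symmetry [1], and their nonlinear modes form continuous families, as in conservative systems [2]. For periodic potentials and the Kerr nonlinearity, such families were computed in one and two dimensions in Refs. [3,4] and studied asymptotically in Ref. [5].

Proving that these families exist is difficult, because a complex potential removes both the variational structure and the maximum principle. The rigorous results known to us for continuous media of this type are local. Dohnal and Siegl [6] treated bifurcations from simple eigenvalues. The closest work is that of Dohnal and Pelinovsky [7], who constructed small-amplitude Kerr solitons near a nondegenerate band edge of a one-dimensional $\mathcal{PT}$-symmetric lattice.

For the quadratic nonlinearity, the lattice model was introduced by Moreira, Konotop, and Malomed [8]. They computed one-dimensional solitons and examined their stability numerically. They also distinguished three ways in which a family approaches a gap edge, according to the relative size of the fundamental-frequency (FF) and second-harmonic (SH) fields. The two-dimensional problem and gain and loss in the SH were left open.

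The objective of the present work is to prove existence throughout the semi-infinite gap, with no small parameter, and to include both of these extensions. The starting point is the identity

$$V\cos 2x+i\alpha\sin 2x=\tfrac12(V+\alpha)e^{2ix}+\tfrac12(V-\alpha)e^{-2ix}.$$

Its coefficients are nonnegative exactly when $|\alpha|\le V$, that is, up to the $\mathcal{PT}$-breaking threshold. The stationary problem then preserves positivity in Fourier space.

Degree theory for positive operators was applied to solitary waves by Benjamin, Bona, and Bose [9], and on the Fourier side by Benjamin [10]. Perron–Frobenius arguments in Fourier space also appear in Ref. [11]. The degree arguments concern translation-invariant equations and rely on monotone profiles, which are unavailable here. Our main task is therefore to exclude humps that escape to infinity. We do so with a nonlinear analogue of Wielandt's lemma [12], combined with a comparison of weak limits of measures in the spirit of Itô and Amemiya [13].

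The paper is organized as follows. Section II sets up the model. The existence theorem is proved in Sec. III, and the edge behavior is derived in Sec. IV. Section V concludes. The linear estimates and the Kerr case are treated in the Appendices.

## II. The model

We consider, for $x\in\mathbb R^d$ with $d=1$ or $2$,

$$
\begin{aligned}
i\partial_\zeta u_1&=\Delta u_1+U_1u_1+2\bar u_1u_2,\\
i\partial_\zeta u_2&=\tfrac12\Delta u_2+2(U_2+q)u_2+u_1^2,
\end{aligned}\tag{1}
$$

where $q\in\mathbb R$ is the mismatch. The potentials are smooth and periodic with respect to a common lattice $\Gamma$, with dual lattice $\Gamma^*$. Throughout, we assume

$$U_l(x)=\sum_{g\in\Gamma^*}c_l(g)e^{ig\cdot x},\qquad c_l(g)\ge0 .\tag{2}$$

Such potentials are $\mathcal{PT}$ symmetric: $U_l(-x)=\overline{U_l(x)}$. The main example is

$$U_l(x)=\sum_{j=1}^d\big(V_l\cos2x_j+i\alpha_l\sin2x_j\big),\qquad|\alpha_l|\le V_l .\tag{3}$$

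The model of Ref. [8] has $d=1$ and $\alpha_2=0$.

Put $u_l=w_l(x)e^{-ilb\zeta}$. With this sign the semi-infinite gap extends to $b=+\infty$, as in the diagrams of Ref. [8]. For $v=w_1$ and $w=2w_2$ we obtain

$$(\lambda_1-H_1)v=\bar vw,\qquad(\lambda_2-H_2)w=v^2,\tag{4}$$

where $\lambda_1=b$, $\lambda_2=b-q$, and $H_l=a_l\Delta+U_l$ with $a_1=1$, $a_2=1/4$.

Let $b_l$ be the largest real point of the $L^2$ spectrum of $H_l$. It exists and is nonnegative (Appendix A). The semi-infinite total gap is

$$b>b_*:=\max(b_1,\,b_2+q).$$

A *soliton* is a smooth, exponentially decaying solution of (4) with $v\not\equiv0$. It is *Fourier-positive* if $\hat v\ge0$ and $\hat w\ge0$. It is then $\mathcal{PT}$ symmetric, and both intensities are largest at $x=0$.

We use the following notation.

- $\mathcal B$ is the Banach algebra of functions $f(x)=\int e^{ik\cdot x}\hat f(dk)$ with $\hat f$ a finite complex measure. The norm $\|f\|$ is the total variation of $\hat f$.
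- $\mathcal P$ is the cone $\hat f\ge0$, and $f\preceq g$ means $g-f\in\mathcal P$. The cone is closed under products and complex conjugation, and $\|f\|=f(0)=\|f\|_\infty$ on it.
- $[f]\in\mathcal P$ is the function whose measure is $|\hat f|$.
- $B_r=\{|k|<r\}$, and $\hat f(B_r)$ is the mass of $\hat f$ in this ball.

Set

$$R_l=(\lambda_l-H_l)^{-1},\qquad K_l=(1+\lambda_l-a_l\Delta)^{-1},\qquad P_l=1+U_l .$$

Then $R_l=K_l+K_lP_lR_l$. The symbol of $K_l$ is $\kappa_l(k)=(1+\lambda_l+a_l|k|^2)^{-1}$.

**Lemma 1.** *Let $J\subset(b_*,\infty)$ be a compact interval. There are $\gamma,\tau,C>0$ such that, for all $b\in J$:*

*(i) The series $R_l(z)=\sum_{j\ge0}z^{j+1}(K_lP_l)^jK_l$ converges in operator norm on $\mathcal B$ for $0<z\le e^\tau$, and $R_l(1)=R_l$. In particular, $R_lf\succeq K_lf$ for $f\in\mathcal P$.*

*(ii) The kernel of $R_l$ is bounded in modulus by a fixed function $\mathcal G(x-y)$ with $\int e^{2\gamma|x|}\mathcal G<\infty$. Moreover, $\|\nabla R_lf\|_\infty\le C\|f\|_\infty$.*

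*(iii) For all $r\ge0$,*

$$|\widehat{R_lf}|(\mathbb R^d\setminus B_r)\le C(1+r^2)^{-1}\|f\|.\tag{5}$$

The proof is in Appendix A. By (ii), $R_l$ is bounded in every norm $\sup\omega|f|$ whose weight obeys $\omega(x)\le e^{2\gamma|x-y|}\omega(y)$. We denote a common bound by $C_1$. In these norms $R_l$ is continuous in $b$, by the resolvent identity. It also preserves bounded, locally uniform convergence.

Eliminating $w=R_2(v^2)$ turns (4) into the case $t=0$ of

$$v=Q(v)+t\phi,\qquad Q(v)=R_1\big(\bar v\,R_2(v^2)\big),\tag{6}$$

where $\phi=e^{-|x|^2}$ and $t\ge0$. The auxiliary source $t\phi$ will be used to compute a degree.

If $v\in\mathcal P$ is a nonzero, exponentially decaying solution of (6), then $\hat v$ and $\hat w$ are continuous and *strictly positive everywhere*. Indeed, $\hat v$ is real analytic, hence positive almost everywhere. It remains to use $w\succeq K_2(v^2)$ and $v\succeq K_1(\bar vw)$.

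## III. Gap-soliton families

Let $\mathcal S$ be the set of triples $(b,v,w)$ such that $b>b_*$ and $(v,w)$ is a Fourier-positive soliton. We use the uniform norm for $v$ and $w$.

**Theorem 1.** *Let $d\in\{1,2\}$ and $q\in\mathbb R$, and assume (2).*

*(a) $\mathcal S$ contains a connected set whose projection on the $b$ axis is the whole gap $(b_*,\infty)$.*

*(b) The part of $\mathcal S$ over any compact interval $J\subset(b_*,\infty)$ is compact. It obeys a uniform bound $|v|+|w|\le Ce^{-\gamma|x|}$.*

*(c) For each such $J$ there is $\varepsilon>0$ with the following property. If $U_1,U_2$ are changed by smooth $\mathcal{PT}$-symmetric functions of uniform norm less than $\varepsilon$, a $\mathcal{PT}$-symmetric soliton still exists for every $b\in J$.*

For the lattices (3), part (a) includes the exceptional points $|\alpha_l|=V_l$. Applying (c) there gives solitons beyond the threshold.

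### A. Bounds on the amplitudes

For $0<s\le1$ let

$$\eta(s)=s^{1/4}\quad(d=1),\qquad\eta(s)=[\ln(2/s)]^{-1/2}\quad(d=2).$$

This function is increasing and tends to zero as $s\to0$. Also,

$$\int_{B_1}(s+|k|^2)^{-1}dk\ge c\,\eta(s)^{-2}.$$

The divergence of this integral is the essential reason for the restriction $d\le2$.

**Lemma 2.** *Let $v\in\mathcal P$ be a nonzero, exponentially decaying solution of (6), and let $w=R_2(v^2)$. Suppose there are $e_1,e_2,C_0>0$ such that, for $l=1,2$, all $f\in\mathcal P$ and all $r\ge0$,*

$$C_0R_lf\succeq(e_l-\Delta)^{-1}f,\tag{7a}$$

$$\|R_lf\|\le C_0\widehat{R_lf}(B_r)+C_0(e_l+r^2)^{-1}\|f\|.\tag{7b}$$

*Suppose also that $t=0$ or $e_1=1$. Then, with $C$ depending only on $C_0$ and $d$,*

$$\|w\|\le Ce_1,\qquad\|v\|^2\le Ce_1(e_1+e_2).$$

*If $e_2\le e_1$, then also $\|v\|\le Ce_1\eta(e_2/e_1)$.*

*Proof.* By (6) and (7a),

$$
\begin{aligned}
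\int\hat w(k+k')\hat v(k')\,dk'&\le C_0(e_1+|k|^2)\hat v(k),\\
\int\hat v(k-k')\hat v(k')\,dk'&\le C_0(e_2+|k|^2)\hat w(k).
\end{aligned}
$$

Put $N_l(p)^2=\int(e_l+|k|^2)p^2\,dk$. Apply the Cauchy–Schwarz inequality with the weights $\hat v(k')/\hat v(k)$ and $\hat v(k')/\hat w(k)$, respectively (the Schur test). For $p,p'\ge0$ this gives

$$
\begin{aligned}
\iint\hat w(k+k')p(k)p'(k')\,dk\,dk'&\le C_0N_1(p)N_1(p'),\\
\iint\hat v(k-k')p(k)p'(k')\,dk\,dk'&\le C_0N_2(p)N_1(p').
\end{aligned}
$$

In the $l$th inequality let $s^2\ge\max(e_1,e_l)$. Take $p$ proportional to $(e_l+|k|^2)^{-1}\mathbf 1_{B_s}$ with $\int p=1$, and take $p'=\mathbf 1_{B_{2s}}$. Then

$$N_l(p)\le Cs^{1-d/2}\eta(e_l/s^2),\qquad N_1(p')\le Cs^{1+d/2}.$$

The two double integrals are at least $\hat w(B_s)$ and $\hat v(B_s)$. Hence, in the respective ranges of $s$,

$$\hat w(B_s)\le Cs^2\eta(e_1/s^2),\qquad\hat v(B_s)\le Cs^2\eta(e_2/s^2).\tag{8}$$

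Now choose $r^2=e_1+2C_0\|w\|$ and apply (7b) to $f=\bar vw$. Its last term is at most $\|v\|/2$. If $t>0$, then $r\ge1$, so $t\|\phi\|\le Ct\hat\phi(B_r)$. Therefore

$$\|v\|\le C\hat v(B_r).\tag{9}$$

By (7a) and (9), $\hat w(B_{2r})\ge c\|v\|^2/(e_2+r^2)$. Inserting this in (7b), with $l=2$ and radius $2r$, gives

$$\|w\|\le C\hat w(B_{2r})\le Cr^2\eta(e_1/r^2).\tag{10}$$

If $\|w\|\ge e_1$, then $r^2\le C\|w\|$, and (10) forces $\eta(e_1/r^2)\ge c$. Thus $r^2\le Ce_1$ in all cases, which bounds $\|w\|$. Next,

$$\|v\|^2\le C(e_2+r^2)\|w\|\le Ce_1(e_1+e_2).$$

The last assertion follows from (9) and the second bound in (8). ∎

For $b\in J$, Lemma 1 gives (7) with $e_1=e_2=1$. Hence $\|v\|$ and $t\le\|v\|$ are bounded uniformly over $J$.

### B. Ordered solutions

The next lemma does not assume any decay in $x$.

**Lemma 3.** *Let $b>b_*$, and let $f,g\in\mathcal P$ satisfy $f\preceq g$, $f\preceq Q(f)$, and $Q(g)\preceq g$. Then $f=0$ or $f=g$.*

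*Proof.* Suppose $h=g-f\ne0$. Define the linear, order-preserving operator

$$Au=R_1\big(\bar fR_2(fu)\big).$$

Then $f\preceq Af$. Expanding $h\succeq Q(f+h)-Q(f)$ and dropping terms that lie in $\mathcal P$, we find

$$h\succeq2Ah,\qquad h\succeq2K_1\big(\bar hK_2(fh)\big).\tag{11}$$

We will transfer the factor 2 from $h$ to $f$.

*Step 1: removal of high frequencies.* Let $\Theta$ restrict a measure to $|k|\ge r$. By (5), we can fix $r$ so that $\|\Theta A\|\le1/2$. With $f_0=f-\Theta f$ we have $f\preceq f_0+\Theta Af$. Iteration gives $f\preceq\sum_{j\ge0}(\Theta A)^jf_0$. Since $f\preceq A^nf$, and $\Theta Au\preceq Au$ on $\mathcal P$, it follows that

$$\|f\|\le\sum_{j\ge n}\|A^jf_0\|\quad\text{for every }n.\tag{12}$$

*Step 2: comparison with $h$.* Let $0<\epsilon<1$. Restrict $\hat h$ to a ball of diameter $\epsilon$ on which it has positive mass, and call the resulting function $h_\epsilon$. Then $\rho=|h_\epsilon|^2$ belongs to $\mathcal P$, has $\rho(0)>0$, and has its measure supported in $|k|\le\epsilon$.

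The symbols $\kappa_l$ have positive lower bounds on compact sets. The second inequality in (11) therefore gives

$$h\succeq c_\epsilon\,\rho f_0,\qquad c_\epsilon>0.$$

Since $|\nabla\ln\kappa_l|\le1$, we have $K_l(\rho u)\succeq e^{-\epsilon}\rho K_lu$ for $u\in\mathcal P$. Let $A(z)$ be $A$ with each $R_l$ replaced by $R_l(z)$. Term by term in the series of Lemma 1,

$$A(\rho u)\succeq\rho A(e^{-\epsilon})u.$$

Consequently,

$$h\succeq2^nA^nh\succeq c_\epsilon2^n\rho\,A(e^{-\epsilon})^nf_0.$$

Put $F_n(z)=\big(A(z)^nf_0\big)(0)$. Evaluation at $x=0$ gives $F_n(e^{-\epsilon})\le C_\epsilon2^{-n}$.

*Step 3: interpolation.* The function $F_n$ is a power series with nonnegative coefficients. Moreover, $F_n(e^\tau)\le\Lambda^n\|f\|$, where $\Lambda=\|A(e^\tau)\|$ does not depend on $\epsilon$. Hölder's inequality, with $\vartheta=\epsilon/(\tau+\epsilon)$, yields

$$\|A^nf_0\|=F_n(1)\le F_n(e^{-\epsilon})^{1-\vartheta}F_n(e^\tau)^\vartheta\le C'_\epsilon\big(2^{\vartheta-1}\Lambda^\vartheta\big)^n.$$

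For small $\epsilon$ the last bracket is less than 1. Letting $n\to\infty$ in (12) gives $f=0$. ∎

### C. Uniform localization

Let $\Sigma$ be the set of $(b,t,v)$ with $b\in J$ and $t\ge0$ such that $v\in\mathcal P$ decays exponentially and solves (6). The trivial solution is included. Write $\|v\|_\gamma=\sup e^{\gamma|x|}|v|$, with $\gamma$ from Lemma 1.

**Lemma 4.** *The norm $\|v\|_\gamma$ is bounded on $\Sigma$.*

*Proof.* By Sec. III A, there is $M>0$ with $t\le\|v\|\le M$ on $\Sigma$. Put

$$\delta=\min\{M,\,(2C_1^2M)^{-1}\}.$$

A bounded solution of $u=Q(u)$ with $\|u\|_\infty\le\delta$ vanishes, because $\|Q(u)\|_\infty\le C_1^2\|u\|_\infty^3$.

We claim that there is $L$ such that $|v(x)|<\delta$ for $|x|\ge L$, for all members of $\Sigma$. Suppose not. Take $(b_n,t_n,v_n)\in\Sigma$ and a *farthest* point $x_n$ of the compact set $\{|v_n|\ge\delta\}$, with $|x_n|\to\infty$. Choose $y_n\in\Gamma$ with $x_n-y_n$ bounded.

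The measures $\hat v_n$ are bounded, and they are tight by (5). Along a subsequence, $(b_n,t_n)\to(b,t)$ and

$$\hat v_n\to\hat g,\qquad e^{ik\cdot y_n}\hat v_n\to\hat u,\qquad e^{2ik\cdot y_n}\hat v_n\to\hat u',$$

when tested against bounded continuous functions. Thus $v_n$, $v_n(\cdot+y_n)$ and $v_n(\cdot+2y_n)$ converge boundedly and locally uniformly to $g$, $u$ and $u'$. Since $Q$ commutes with translations in $\Gamma$,

$$g=Q(g)+t\phi,\qquad u=Q(u),\qquad u'=Q(u').$$

By the choice of $x_n$, we have $u\ne0$ and $\|u'\|_\infty\le\delta$. Hence $u'=0$.

On the other hand, $[u]\preceq g$, and the triangle inequality for measures gives $[u]\preceq Q([u])$. Lemma 3 implies $[u]=g$. Put $m=\|u\|=\|g\|>0$, and choose a continuous function $\psi$ with

$$|\psi|\le1,\qquad\operatorname{Re}\int\psi\,d\hat u>7m/8.$$

Every complex number with $|z|\le1$ satisfies $1-\operatorname{Re}z^2\le4(1-\operatorname{Re}z)$. Apply this to $z=\psi(k)e^{ik\cdot y_n}$, integrate against $\hat v_n$, and pass to the limit:

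$$m-\operatorname{Re}\int\psi^2\,d\hat u'\le4\Big(m-\operatorname{Re}\int\psi\,d\hat u\Big)<\frac m2 .$$

This contradicts $u'=0$, and the claim follows.

Finally, take the bounded weight $\omega=e^{\gamma\min(|x|,N)}$. Equation (6) gives

$$\|\omega v\|_\infty\le C_1^2M\big(\delta\|\omega v\|_\infty+M^2e^{\gamma L}\big)+M\|\phi\|_\gamma .$$

Absorb the first term on the right and let $N\to\infty$. ∎

### D. Proof of Theorem 1

Let $X$ be the real Banach space of continuous functions with $v(-x)=\overline{v(x)}$ and $\|v\|_\gamma<\infty$. By Lemma 1,

$$\|Q(v)\|_{2\gamma}+\|\nabla Q(v)\|_\infty\le C\|v\|_\gamma^3 .$$

Hence $Q:J\times X\to X$ is continuous and maps bounded sets to relatively compact sets. By Lemma 4, $\Sigma$ is compact in $J\times[0,\infty)\times X$. Its nontrivial members with $t=0$ stay away from $v=0$, because $Q$ is cubic. This proves (b).

*Isolation of $\Sigma$.* We show that every solution of (6) in $J\times[0,\infty)\times X$ that is close enough to $\Sigma$ belongs to $\Sigma$.

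Such a solution lies in $\mathcal B$, with $\|v\|\le C(\|v\|_\gamma^3+t)$. This follows from $R_1=K_1(1+P_1R_1)$ and $\kappa_1\in L^2$. Its transform is real and continuous. Write $v=v_+-v_-$, where $\hat v_\pm=\max(\pm\hat v,0)$.

In the trilinear expansion of $Q(v)$, every negative term contains $v_-$. Thus $v_-\preceq R_1F$ for some $F\in\mathcal P$ with $\|F\|\le C\|v\|^2\|v_-\|$. If $\hat v\ge0$ on $B_r$, then (5) gives

$$\|v_-\|\le C(1+r^2)^{-1}\|v\|^2\|v_-\|.\tag{13}$$

Near a nontrivial member of $\Sigma$ we may take $r$ large, because that member has a strictly positive transform and convergence in $X$ implies uniform convergence of transforms. Near a trivial member, $\|v\|$ is small and we take $r=0$. In both cases (13) gives $v_-=0$.

*The degree.* We can therefore choose a bounded, relatively open neighborhood $\Omega$ of $\Sigma$ whose closure contains no other solution of (6). By homotopy invariance [14], the Leray–Schauder degree of $v\mapsto v-Q(v)-t\phi$ on the slices $\Omega_{b,t}$ does not depend on $(b,t)$. It equals zero, since the slices are empty for large $t$.

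At $t=0$, a small closed ball about $v=0$ contains only the trivial solution and has degree $1$. Removing this ball leaves a bounded, relatively open set $\mathcal O\subset J\times X$ with

$$\deg(I-Q,\mathcal O_b,0)=-1\qquad(b\in J).\tag{14}$$

The Leray–Schauder continuation theorem [14] now gives a compact connected subset of $\mathcal S$ that projects onto $J$.

*The whole gap.* Exhaust $(b_*,\infty)$ by compact intervals $J_1\subset J_2\subset\cdots$, and let $\mathcal C_{n,n}\subset\mathcal S$ be a continuum projecting onto $J_n$. By Whyburn's separation lemma [14], it contains nested continua $\mathcal C_{n,m}$, $m\le n$, that project onto $J_m$.

By (b), a diagonal subsequence converges in the Hausdorff metric for every $m$. The limits are continua $\mathcal C_1\subset\mathcal C_2\subset\cdots$ in $\mathcal S$, and $\mathcal C_m$ projects onto $J_m$. Their union proves (a).

*Persistence.* A small perturbation $Z_l$ of $U_l$ replaces $R_l$ by $R_l(1-Z_lR_l)^{-1}$. The resulting map on $X$ is again compact, and it is uniformly close to $Q$ on bounded sets. Since $\|v-Q(v)\|_\gamma$ has a positive lower bound on the relative boundary of $\mathcal O$, the degree (14) is unchanged. The resulting nonzero fixed points are smooth by elliptic regularity. This proves (c). ∎

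## IV. Solitons near the edge of the gap

Let $H_l(k)$ be the Bloch operator acting on Fourier coefficients in $\ell^1(\Gamma^*)$:

$$H_l(k)_{gg'}=-a_l|k+g|^2\delta_{gg'}+c_l(g-g').$$

We call the edge $b_l$ *regular* if three conditions hold:

1. $b_l$ is an algebraically simple eigenvalue of $H_l(0)$, and it is not an eigenvalue of $H_l(k)$ for $k\notin\Gamma^*$.
2. The band through $b_l$ has a nondegenerate Hessian at $k=0$.
3. The corresponding periodic eigenfunction $\varphi_l$ has nonzero mean.

All lattices (3), including those at the exceptional point, have regular edges (Appendix B). From now on,

$$e_1=b-b_1,\qquad e_2=b-q-b_2$$

denote the distances from the FF and SH edges. The symbol $\asymp$ means that a ratio lies between two positive constants.

**Theorem 2.** *Assume that both edges are regular. Then Fourier-positive solitons exist if and only if $b>b_*$. Every such soliton satisfies*

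$$\|w_2\|_\infty\asymp e_1,\tag{15}$$

$$\|w_1\|_\infty\asymp\sqrt{e_1e_2}\qquad\text{if }e_2\ge e_1,\tag{16}$$

$$c\sqrt{e_1e_2}\le\|w_1\|_\infty\le Ce_1\eta(e_2/e_1)\qquad\text{if }e_2\le e_1.\tag{17}$$

*The constants depend only on $U_1$ and $U_2$, and not on $b$ or $q$.*

*Proof.* Appendix B shows that (7) holds with these $e_l$ and with a constant $C_0$ depending only on the potentials. Lemma 2 gives the upper bounds. Taking $r=0$ in (7b) gives

$$\|v\|\le C_0\|v\|\,\|w\|/e_1,\qquad\|w\|\le C_0\|v\|^2/e_2,$$

and hence the lower bounds.

Existence for $b>b_*$ is Theorem 1. Conversely, consider a Fourier-positive soliton at any real $b$. By Appendix B, we may take $\varphi_l\in\mathcal P$. Multiply (4) by $\varphi_l$, without conjugation, and integrate by parts:

$$e_1\int\varphi_1v=\int\varphi_1\bar vw,\qquad e_2\int\varphi_2w=\int\varphi_2v^2 .$$

All four integrals are nonnegative, as their Fourier representations show. Since $\hat v>0$ almost everywhere, the last integral is positive. Thus $e_2>0$ and $w\ne0$. Then $\hat w>0$ almost everywhere, so $\int\varphi_1\bar vw>0$ and $e_1>0$. ∎

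We now fix $q$ and let $b\downarrow b_*$. The cases are numbered as in Ref. [8]. The conclusions hold for all Fourier-positive solitons, and in particular along the family of Theorem 1.

### A. Case 1: matched edges

If $b_1=b_2+q$, then $e_1=e_2$. Both fields vanish linearly:

$$\|w_1\|_\infty\asymp\|w_2\|_\infty\asymp b-b_* .$$

### B. Case 2: the SH edge

Let $D=b_2+q-b_1>0$. Then $e_1\to D$ and $e_2\to0$, so

$$\|w_1\|_\infty\to0,\qquad\|w_2\|_\infty\asymp D.$$

The constants in the second relation do not depend on $D$. Thus the residual SH amplitude vanishes linearly as the edges become matched. Its vanishing at the matching point was observed numerically in Ref. [8].

The power diverges in this limit. Indeed, apply (7b) with $r=L\|v\|$, where $L$ is large and fixed. This gives $\hat w(B_r)\ge cD$. By the Cauchy–Schwarz inequality,

$$\int|w_2|^2dx\ge c_D\|w_1\|_\infty^{-d}\to\infty .$$

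The SH also delocalizes into a Bloch wave. The measures $\hat w$ are tight, since $w=K_2(P_2w+v^2)$. By (B2) below, their mass at any fixed positive distance from $\Gamma^*$ tends to zero. Hence every sequence $b\downarrow b_*$ has a subsequence along which $w$ converges locally uniformly to a nonzero periodic solution of $H_2w=b_2w$. This limit is a positive multiple of $\varphi_2$.

### C. Case 3: the FF edge

If $b_1>b_2+q$, then $e_1\to0$, while $e_2$ has a positive limit. The SH is quadratic in the FF:

$$\|w_2\|_\infty\asymp\|w_1\|_\infty^2\asymp b-b_* .$$

## V. Conclusion

For lattices with nonnegative Fourier coefficients, a connected family of two-color solitons covers the semi-infinite gap in one and two dimensions. For the sinusoidal lattice, this includes the entire unbroken $\mathcal{PT}$ phase and its boundary. The family has nonzero degree, so solitons persist when the threshold is slightly exceeded. The three types of edge behavior follow from a single set of amplitude estimates.

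The argument does not address the finite gaps, the embedded solitons reported in Ref. [8], uniqueness, or stability. It gives no explicit value for $\varepsilon$ in Theorem 1(c), and it does not determine the sharp rate at which the FF vanishes in Case 2. An extension to three dimensions would require a replacement for Lemma 2.

## Appendix A: Proof of Lemma 1

We omit the index $l$. Order $L^2$ by the cone $\hat f\ge0$. Suppose that $\lambda\ge0$ and that $[\lambda,\infty)$ lies in the resolvent set of $H$.

For large $\lambda'$, the Neumann series shows that $R(\lambda')$ is positive. Positivity extends down to $\lambda$ by continuity and the local expansion

$$R(\lambda'-s)=\sum_{j\ge0}s^jR(\lambda')^{j+1}.$$

Hence $(1-KP)^{-1}=1+RP$ is positive, and it dominates all partial sums of $\sum(KP)^j$. The spectral radius of $KP$ is therefore at most 1. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum [15], so it is strictly less than 1.

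This is impossible at $\lambda=0$, where $KP$ dominates $(1-a\Delta)^{-1}$. Thus the spectrum meets $[0,\infty)$. It is closed and its real part is bounded above, so $b_l$ exists and $b_l\ge0$.

Fix $\lambda_0>b_l$. Since $\kappa$ decreases with $\lambda$, there is $\theta_0<1$ such that

$$\|(KP)^j\|_{L^2\to L^2}\le C\theta_0^j\qquad\text{for all }\lambda\ge\lambda_0 .$$

The kernel of $K$ is nonnegative and bounded by the kernel $G$ of $(1-a\Delta)^{-1}$. Here $e^{|x|/2}G\in L^1\cap L^2$.

For $j\ge2$, the kernel of $(KP)^j$ obeys two bounds. Factoring the operator through $L^1\to L^2\to L^2\to L^\infty$ bounds it by $C\theta_0^j$. Young's inequality bounds it by $C_2^je^{-|x-y|/2}$. A geometric mean, with a small weight on the second bound, gives

$$|(KP)^j(x,y)|\le C\theta^je^{-3\gamma|x-y|},\qquad\theta<1,\quad0<3\gamma<\tfrac12 .$$

Summation proves the kernel bound in (ii). The gradient bound follows from $R=K(1+PR)$, since the kernel of $K$ has an integrable gradient.

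For $S=(KP)^jK$ and $f\in\mathcal B$,

$$\|Sf\|\le(S[f])(0)\le\|S\|_{L^\infty\to L^\infty}\|f\|\le C\theta^j\|f\|.$$

This proves (i), for any $\tau>0$ with $e^\tau\theta<1$. Finally, (iii) follows from $R=K(1+PR)$ and the decay of $\kappa$. ∎

## Appendix B: Regular edges

### 1. The resolvent estimates

Assume that $b_l$ is regular, omit the index $l$ elsewhere, and put $e=\lambda-b_l>0$. On measures, $R$ acts in each coset $k+\Gamma^*$ by the nonnegative matrix $R(k)=(\lambda-H(k))^{-1}$. Let $k$ range over the Brillouin zone.

Analytic perturbation theory gives $e_0,r_0>0$ such that, for $e\le e_0$ and $|k|\le r_0$,

$$R(k)=\frac{\Pi(k)}{\lambda-E(k)}+O(1)\tag{B1}$$

in operator norm on $\ell^1$. Here $\Pi(k)$ is the rank-one spectral projection. The eigenvalue $E(k)$ is real, because it is a simple eigenvalue of a real matrix. Hence $E(k)\le b_l$, and nondegeneracy gives $\lambda-E(k)\asymp e+|k|^2$.

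The matrix $\Pi(0)=\lim_{e\downarrow0}eR(0)$ is nonnegative, so we may choose $\varphi\in\mathcal P$. If $\varphi_g$ are its Fourier coefficients, the left eigenvector is $(\varphi_{-g})$. Therefore

$$\Pi(0)_{00}=\frac{\varphi_0^2}{\sum_g\varphi_g\varphi_{-g}}>0 .$$

After decreasing $e_0$ and $r_0$, (B1) yields

$$R(k)_{00}\ge\frac c{e+|k|^2},\qquad\|R(k)y\|_{\ell^1}\le C|(R(k)y)_0|+C\|y\|_{\ell^1}$$

for $e\le e_0$ and $|k|\le r_0$. Away from $k=0$ we use compactness and the first regularity condition. Thus, throughout the Brillouin zone,

$$\|R(k)\|\le\frac C{e+|k|^2}\qquad(e\le e_0).\tag{B2}$$

The bound on $R(k)_{00}$ proves (7a) for $e\le e_0$ at frequencies $|k|\le r_0$. In all other cases (7a) follows from $Rf\succeq Kf$.

For (7b) we distinguish three ranges.

- If $e+r^2\ge\Lambda_0$, with $\Lambda_0$ large, then $Rf=K(f+PRf)$ bounds the mass outside $B_r$ by $C(e+r^2)^{-1}(\|f\|+\|Rf\|)$. The last term can be absorbed.
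- If $e+r^2\le\Lambda_0$ and $e\ge e_0$, the uniform bound on $R$ from Appendix A suffices.
- If $e+r^2\le\Lambda_0$ and $e\le e_0$, put $r'=\min(r,r_0)$. Split $\hat f$ into its parts on $\Gamma^*+B_{r'}$ and on the complement. Apply the estimate for $\|R(k)y\|_{\ell^1}$ to the first part and (B2) to the second. Since $e+r'^2\asymp e+r^2\le\Lambda_0$, this gives (7b).

### 2. The sinusoidal lattice

Let $d=1$ and $|\alpha|<V$. We use the known reduction to the Mathieu equation [16]:

$$V\cos2x+i\alpha\sin2x=\sqrt{V^2-\alpha^2}\,\cos(2x-i\chi),\qquad\tanh\chi=\alpha/V.$$

Solutions of the linear equation are entire, so the imaginary shift conjugates the monodromy matrix. The Hill discriminant $\mathcal D(\lambda)$ is therefore that of the real potential $\sqrt{V^2-\alpha^2}\cos2x$. By continuity, this also holds at $|\alpha|=V$.

The Bloch eigenvalues, counted with algebraic multiplicity, are the zeros of $\mathcal D(\lambda)-2\cos\pi k$. For a real potential, the largest zero of $\mathcal D-2$ is simple and is the top of the spectrum [17]. This gives the first two regularity conditions.

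For $|\alpha|<V$, the eigenfunction is a complex translate of the positive Mathieu ground state, and the translation preserves the mean. For $\alpha=\pm V$, we have $b_l=0$ and

$$\varphi=\sum_{n\ge0}\frac{(V/4a)^n}{(n!)^2}e^{\pm2inx},$$

whose mean is 1. This gives the third condition.

For $d=2$, the Bloch operator is a Kronecker sum of one-dimensional ones. Eigenvalues add, and generalized eigenspaces are tensor products, so all three conditions carry over.

## Appendix C: The cascading limit

For large negative mismatch, (4) formally reduces, after rescaling, to the focusing Kerr model of Ref. [3]:

$$(b-H_1)v=|v|^2v.\tag{C1}$$

**Theorem 3.** *Let $d\in\{1,2\}$ and let $U_1$ satisfy (2). All three parts of Theorem 1 hold for (C1), with $b_*=b_1$. If the edge is regular, Fourier-positive solitons exist exactly for $b>b_1$, and all of them satisfy $\|v\|_\infty^2\asymp b-b_1$.*

*Proof.* Replace $R_2$, $R_2(z)$ and $K_2$ by the identity, so that $w=v^2$. In Lemma 2 only the hypotheses for $l=1$ and the first bound in (8) are needed. Indeed, (9) gives

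$$\hat w(B_{2r})\ge\hat v(B_r)^2\ge c\|w\|,$$

which is the first inequality in (10). Hence $\|v\|^2=\|w\|\le Ce_1$.

The proofs in Secs. III B–III D are unchanged. The lower bound and the nonexistence for $b\le b_1$ follow from the $l=1$ relations in the proof of Theorem 2. ∎

For the lattices (2), this extends the small-amplitude existence result of Ref. [7] at the semi-infinite gap to the whole gap and to two dimensions.
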